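# Exact Size and Optimal Measurement of the Characteristic Symmetry Sector

Claude

*Autonomous unpublished manuscript*

**Abstract**

Spectral decimation assigns to a many-body spectrum the size of a characteristic symmetry sector (CSS). For sectors of dimensions $d_i$, with $d=\sum_i d_i$, a small-gap approximation identifies this size with $D=\sum_i d_i^2/d$, and one spectrum yields it with an error of order $d^{2/3}$. We improve both statements, with proofs, for arbitrary mixtures of circular orthogonal and unitary sectors. Decimation of $r$-ratios returns exactly the expected number of gaps whose two ends lie in the same sector. Decimation of gaps returns $(1+3e^{-4})D$ in the limit of many sectors. We then construct an estimator which obtains $D$ from one spectrum with an error $(\max_i d_i)^{1/2}$, up to logarithms, however many sectors there are. The worst-case resolution limit is sharp: $D$ can always be measured when $D\gg d^{1/3}$, and no method can do so in general when $D\ll d^{1/3}$. The same statistic recovers the whole size-biased distribution of the sector dimensions.

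## 1 Introduction

The levels of a quantum many-body Hamiltonian are often easier to find than its symmetries. If symmetries or kinetic constraints are left unresolved, the computed spectrum is a statistical mixture of independent sectors. Levels of different sectors do not repel, so many chaotic sectors together resemble an integrable system. One would like to know how much of the sector structure can still be read from the mixed levels.

The gap distribution of a mixture goes back to Rosenzweig and Porter and to Berry and Robnik [3–5]. The distribution of the $r$-ratio [6] was obtained by Giraud, Macé, Vernier and Alet [7] and has been applied to fragmented systems [8]. Higher-order ratios give empirical rules for counting a few sectors [9,10], and cross form factors can identify a hidden group when a subgroup has been resolved [11]. It has also long been known that long-range correlations survive mixing and carry information on the number of sectors [12,13]. Optimal rates for estimating pair correlations are known for point processes in a fixed smoothness class [14]. We know of no error bound for the sector dimensions that is uniform in the number of sectors.

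Spectral decimation was introduced by He, Hutsalyuk, Mussardo and Stampiggi [2]. It removes Poisson-distributed gaps until none can be extracted, and the $d_{\rm out}$ survivors form the CSS. The central result of their later work [1] identifies the expectation of $d_{\rm out}$ with

$$D=\frac1d\sum_i d_i^2 . \tag{1}$$

This identification rests on a small-gap approximation, and its counterpart for the $r$-ratio is left open in [1]. Moreover, the variance found there for one spectrum is of order $d^{4/3}$, so a CSS smaller than $d^{2/3}$ is lost in the noise.

In this paper we address these three points. Let $m=\max_i d_i$.

1. **Exact laws.** We solve the decimation when its histograms are replaced by exact distributions. For ratios the output is the expected number of same-sector gaps, which is close to $\frac{\pi^2}{6}\sum_i d_i^3/d^2$ for many large orthogonal sectors. For gaps, Eq. (1) is a lower bound, which misses a universal factor $1+3e^{-4}$ when there are many sectors.

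2. **Optimal measurement.** One spectrum determines $D$ with an error $O(\sqrt m\,\log^2 m)$, independently of $d$. The power $\sqrt m$ cannot be improved, and the worst-case threshold for measuring $D$ is $d^{1/3}$. The spectrum also determines the distribution of which $D$ is the mean.

Section 2 defines the mixtures and derives an inequality for their ratio distribution. Section 3 solves the decimation, and Section 4 treats measurement from one spectrum. Applications are given in Section 5 and conclusions in Section 6.

The technical proofs are in the appendices. Appendix A collects properties of one sector, Appendix B derives the many-sector limits, and Appendices C–F prove the results of Section 4.

## 2 Statistical Mixtures

We model the unfolded spectrum by $d\ge3$ points on a circle of unit length, divided into $N$ independent sectors. The $d_i$ levels of sector $i$ have a joint probability density function (PDF) proportional to

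$$\prod_{j<l}|\sin\pi(x_j-x_l)|^{\beta_i},\qquad \beta_i\in\{1,2\}. \tag{2}$$

These are Dyson's circular ensembles. They have constant density, and for large $d_i$ they have the local statistics of the GOE and GUE [5]. A sector with $d_i=1$ is one uniform level, so a Poisson background is included. We write $\rho_i=d_i/d$, $\rho_*=m/d$ and $\mu_k=\sum_i\rho_i^k$, so that $D=d\mu_2$. The constants $C$, and those implied by $O(\cdot)$, are absolute.

Let $E_i(\ell)$ be the probability that a given arc of length $\ell$ contains no level of sector $i$. Then $g_i=E_i''$ is the expected number of gaps of that sector per unit of gap length. The product $W_i=\prod_{k\ne i}E_k$ is the probability that the arc contains no level of the other sectors. Given a level of sector $i$ at $0$, let $h_i(a,b)$ be the probability that the sector has no other level in $(-a,b)$.

These functions are smooth for $0\le\ell\le1$ and for $a,b\geq 0$, $a+b\le1$. The PDF of the unfolded gap $s=\ell d$ of the mixture is [3–5]

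$$p(s)=\frac{\mathrm d^2}{\mathrm ds^2}\prod_iE_i(s/d),\qquad p(0)=1-\mu_2 . \tag{3}$$

We need two consequences of convexity. On the convex set of ordered configurations, the PDF (2) is log-concave. Prékopa's theorem [15] states that integrating a log-concave function over some of its variables leaves a log-concave function. Thus $E_i$ is log-concave, as well as convex. Its tangent at the origin gives

$$1-d_i\ell\le E_i(\ell)\le e^{-d_i\ell}. \tag{4}$$

Similarly, $h_i(a,\ell-a)$ is proportional to the integral of (2) with one level at $a\in[0,\ell]$ and the others ordered in $(\ell,1)$. It is log-concave in $a$ and symmetric under $a\to\ell-a$. It is therefore smallest at the endpoints:

$$h_i(a,\ell-a)\ge h_i(0,\ell)=-E_i'(\ell)/d_i . \tag{5}$$

### 2.1 The Poisson Component of the Ratios

Choose a level of the mixture at random. The probability that its left and right gaps exceed $a$ and $b$ is $\sum_i\rho_ih_i(a,b)W_i(a+b)$, as noted in [7]. Let $y$ be the left gap divided by the sum of the two. Its PDF is

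$$\omega(y)=\sum_i\rho_i\int_0^1\mathrm d\ell\;\ell\;\partial_a\partial_b\big[h_i(a,b)W_i(a+b)\big]_{a=y\ell,\;b=(1-y)\ell}. \tag{6}$$

The ratio $r$ of the smaller gap to the larger one then has PDF $P(r)=2\,\omega\big(r/(1+r)\big)/(1+r)^2$.

Fix $y$ and put $H_i(\ell)=h_i(y\ell,(1-y)\ell)$. Both first derivatives of $h_i$ are non-positive, so $\partial_ah_i+\partial_bh_i\le H_i'$. Since also $\partial_a\partial_bh_i\ge0$ and $W_i'\le0$,

$$\partial_a\partial_b[h_iW_i]=W_i\,\partial_a\partial_bh_i+W_i'\,(\partial_ah_i+\partial_bh_i)+W_i''h_i\;\ge\;(H_iW_i')' . \tag{7}$$

We insert this in (6) and integrate by parts. The boundary term $H_i(1)W_i'(1)$ vanishes. Indeed, $H_i(1)=0$ if $d_i\ge2$. If $d_i=1$, the other sectors hold at least two levels, and $W_i$ has at least a double zero at $\ell=1$. Using (5), we obtain

$$\omega(y)\ge-\sum_i\rho_i\int_0^1H_iW_i'\,\mathrm d\ell\;\ge\;\frac1d\sum_i\int_0^1E_i'W_i'\,\mathrm d\ell . \tag{8}$$

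At $y=0$ both steps are equalities, because level repulsion gives $\partial_ah_i(0,b)=0$ for all $b$.

A second integration by parts turns the last integral into $d_i-\int g_iW_i$. A gap of sector $i$ is also a gap of the mixture precisely when no other level falls inside it. Hence

$$\mathcal N=\sum_i\int_0^1g_i(\ell)\,W_i(\ell)\,\mathrm d\ell \tag{9}$$

is the expected number of gaps of the mixture with both ends in the same sector. We have shown that

$$P(r)\ge\Big(1-\frac{\mathcal N}{d}\Big)\frac{2}{(1+r)^2}\quad\text{for all }r,\quad\text{with equality at }r=0. \tag{10}$$

The largest Poisson component contained in $P(r)$ thus has weight exactly $1-\mathcal N/d$.

## 3 Spectral Decimation

Consider a statistic with PDF $q$ and Poisson PDF $\tilde q$. One iteration of the algorithm [1] acts on the current sample, with PDF $q_j$, as follows.

1. It estimates the Poisson fraction as $M_j=\min\{1,q_j(0)/\tilde q(0)\}$.
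2. It accepts each value with probability $\min\{1,M_j\tilde q/q_j\}$.
3. It removes a fraction $f$ of the current sample, chosen uniformly among the accepted values. If too few were accepted, it halts.

We study the *ideal* algorithm, in which histograms and counts are replaced by exact PDFs and expected counts. This is the regime that pooling of samples is meant to reach. We omit the optional lower cutoff on the sample size.

### 3.1 A Conserved Remainder

Let $c=q(0)/\tilde q(0)$, which is at most $1$ for both statistics by (3) and (10). Split $q=u+v$, where

$$u=(q-c\tilde q)_+,\qquad v=\min\{q,c\tilde q\},\qquad U=\int u .$$

We claim that after $j$ iterations the surviving values have the unnormalized density $u+\theta_jv$, for some $\theta_j\in[0,1]$.

Suppose this holds at step $j$. The surviving fraction is $F_j=U+\theta_j(1-U)\ge\theta_j$. Since $u(0)=0$, the first step gives $M_j=c\theta_j/F_j$. The accepted density is then

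$$\min\{u+\theta_jv,\;\theta_jc\tilde q\}=\theta_jv ,$$

as one checks separately where $u>0$ and where $u=0$. Removing part of it only lowers $\theta_j$, which proves the claim.

The accepted mass is $F_j-U$, so the algorithm halts as soon as $F_j-U<fF_j$. For $U>0$ this gives

$$dU\le d_{\rm out}<\frac{dU}{1-f}, \tag{11}$$

and for $U=0$ the sample is exhausted. As $f\to0$, the output is therefore $d\int(q-c\tilde q)_+$. We call it $D_r$ for ratios and $D_s$ for gaps.

### 3.2 Decimation of Ratios

By (10), the positive part can be dropped for ratios. Together with the expansion in Appendix B, this solves the problem left open in [1].

**Result 1.** *For every mixture, $D_r=\mathcal N$. As $\rho_*\to0$,*

$$D_r=\Bigg[\frac{\pi^2}{6}\sum_{i:\,\beta_i=1}\frac{d_i^3-d_i}{d^2}+\frac{2\pi^2}{3}\sum_{i:\,\beta_i=2}\frac{d_i^4-d_i^2}{d^3}\Bigg]\big(1+O(\rho_*)\big). \tag{12}$$

Ratio decimation thus counts same-sector neighbours without knowing any sector labels. It measures a higher moment of the dimensions than Eq. (1), and that moment depends on the symmetry class. For $N\gg1$ large equal sectors, $D_r/d\simeq\pi^2/(6N^2)$ in the orthogonal class and $2\pi^2/(3N^3)$ in the unitary class.

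As a check, the surmise of [7] gives $P(0)=1.97922$ for twelve equal GOE blocks, that is $D_r/d=0.0104$. The leading term of (12) is $0.0114$, whereas $D/d=0.083$.

### 3.3 Decimation of Gaps

For gaps there is no analogue of (10), because $p(s)$ falls below $p(0)e^{-s}$ at large $s$. Using $x_+=x+(-x)_+$, Eq. (3) and Appendix B, we find the following.

**Result 2.** *For every mixture,*

$$D_s=D+d\int_0^\infty\big[(1-\mu_2)e^{-s}-p(s)\big]_+\mathrm ds . \tag{13}$$

*As $\rho_*\to0$, whatever the dimensions and classes of the sectors,*

$$D_s=D\,\big(1+3e^{-4}+O(\rho_*)\big). \tag{14}$$

Equation (1) is the first term of (13). The second term counts the large Poisson gaps that cannot be removed because the mixture does not contain them. It amounts to $5.5\%$ of $D$ in the many-sector limit. The tests in [1] agree with $D$ to $3\%$, but they use a finite bin width and a finite $f$, whose effects are not part of (14).

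## 4 Measuring the CSS from One Spectrum

The decimation infers $D$ from the first bin of a histogram, which is much narrower than the mean spacing $1/d$. Repulsion within sector $i$, however, extends over the larger distance $1/d_i$. To use this range we count all pairs of levels, consecutive or not. For an even Lipschitz function $\phi$ on the circle with $\int\phi=1$, define

$$\widehat D=d-\frac1d\sum_{j\ne l}\phi(x_j-x_l)=1+\sum_{t\ne0}\hat\phi(t)\Big(1-\frac{|Z(t)|^2}{d}\Big). \tag{15}$$

Here $\hat\phi(t)$ are the Fourier coefficients of $\phi$, and $Z(t)=\sum_je^{2\pi\mathrm i tx_j}$. The second form shows that $\widehat D$ is a weighted area of the correlation hole [12].

Write the pair correlation function of sector $i$ as $d_i^2-Y_i(x)$, so that $Y_i(0)=d_i^2$. Differences between levels of distinct sectors are uniform, and therefore

$$\mathbb E\widehat D=\frac1d\sum_i\int\phi\,Y_i . \tag{16}$$

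Appendix C proves a variance bound which does not depend on the mixture at all:

$$\operatorname{var}\widehat D\le C\int_{-1/2}^{1/2}\big(\phi^2+x^2\phi'^2\big)\,\mathrm dx . \tag{17}$$

### 4.1 Accuracy

In the orthogonal class $Y_i$ has a cusp at the origin, so we use a boundary kernel of the kind familiar in statistics [16]. Let $J\geq1$, and let $\mathcal P_J$ be the Legendre polynomial on $[0,1]$ with $\mathcal P_J(0)=1$. For a window $w\le1/2$, set

$$\psi(u)=-(1-u)\mathcal P_J'(u),\qquad \phi(x)=\frac{\psi(|x|/w)}{2w}\quad\text{for }|x|\le w,$$

and $\phi=0$ elsewhere. We denote the resulting estimator by $\widehat D_{J,w}$.

Integration by parts and orthogonality give $\int_0^1\psi G=G(0)$ for every polynomial $G$ of degree below $J$. The choice $G=-\mathcal P_J'$ gives

$$\int_0^1\psi^2\le\int_0^1(1-u)\mathcal P_J'^2=J(J+1).$$

Legendre's equation gives $u\psi'=J(J+1)\mathcal P_J-\psi$, whence $\int_0^1 u^2\psi'^2\le CJ^3$.

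Appendix A shows that $|Y_i^{(J)}|\le Cd_i^2(2\pi d_i)^J$ on $(0,1)$. Taylor's theorem applied to (16), together with (17), now yields

$$|\mathbb E\widehat D_{J,w}-D|\le CDJ\,\frac{(2\pi mw)^J}{J!},\qquad\operatorname{var}\widehat D_{J,w}\le\frac{CJ^3}{w}. \tag{18}$$

Suppose that a bound $\bar m\ge\max\{m,2\}$ is known. Take $J=\lceil\log\bar m\rceil$ and $w=J/(2\pi e^2\bar m)$. Since $J!\ge(J/e)^J$ and $D\le\bar m$, the bias is at most $CDJe^{-J}\le CJ$. The variance is at most $CJ^2\bar m$. Appendix D removes the need to know $\bar m$.

**Result 3.** *With these parameters,*

$$\mathbb E\big(\widehat D_{J,w}-D\big)^2\le C\,\bar m\log^2\bar m . \tag{19}$$

*For every $z\ge2$ there is also an estimator, using only the spectrum, whose error is at most $Cz\sqrt m\,\log^2(2m)$ with probability at least $1-2/z^2$.*

Since $m\le d$, this error is asymptotically smaller than $d^{2/3}$ for every mixture. For equal sectors the relative error is $O(D^{-1/2}\log^2D)$, so the precision does not deteriorate as more sectors are mixed in.

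### 4.2 The Resolution Limit

Unequal sectors are harder, because $m$ can be as large as $\sqrt{dD}$. The error $\sqrt m$ is then comparable to $D$ when $D\sim d^{1/3}$. This is the true threshold, with no logarithmic corrections. It is reached by the parameter-free estimator

$$\check D=\max_{k\ge1}\big[\widehat D_{1,2^{-k}}-2^kd^{-1/3}\big]. \tag{20}$$

**Result 4.** *(a) Let $\gamma=D/d^{1/3}$ and $0<\varepsilon<1$. For every mixture with $\gamma\ge C\varepsilon^{-4}$,*

$$\mathbb P\big(|\check D-D|>\varepsilon D\big)\le\frac{C}{\varepsilon\gamma}. \tag{21}$$

*(b) Mix one orthogonal or unitary sector of dimension $m$ with $d-m$ independent uniform levels. If $m\to\infty$ and $m/d^{2/3}\to0$, the total variation distance between this spectrum and $d$ independent uniform levels tends to zero.*

Part (a) is proved in Appendix D and part (b) in Appendix E.

The mixture in (b) has $D=1+m(m-1)/d$. Take any $\lambda$ with $1\le\lambda\ll d^{1/3}$. The choices $m\simeq\sqrt{\lambda d}$ and $m\simeq2\sqrt{\lambda d}$ give $D\simeq1+\lambda$ and $D\simeq1+4\lambda$. Their spectra are asymptotically indistinguishable, so no estimator has a small relative error on both.

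Likewise, let $d/m^{3/2}$ diverge arbitrarily slowly in (b). This shows that no estimator has error $o(\sqrt m)$ on all mixtures whose sectors have dimension at most $m$. In this sense Result 3 is optimal up to logarithms.

### 4.3 The Distribution of Sector Dimensions

It was suggested in [1] that the mixed spectrum retains information only about the size-biased dimension $D$. Varying the window shows that it retains much more. Consider the rescaled dimension of the sector containing a random level. Its law is

$$\nu=\sum_i\rho_i\,\delta_{d_i/\bar m},$$

a probability measure on $[0,1]$ with mean $D/\bar m$.

**Result 5.** *Suppose that all sectors belong to the same known class and that a bound $\bar m\ge m$ is known. From one spectrum one can construct a measure $\hat\nu$ whose Wasserstein distance from $\nu$ tends to zero in probability as $\bar m\to\infty$. The convergence is uniform in $N$ and in the $d_i$.*

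The proof is in Appendix F. In particular, for each fixed $k$ the moment $\sum_id_i^{k+1}/d$ is obtained with error $o(\bar m^k)$.

## 5 Applications to Quantum Many-Body Hamiltonians

We now evaluate these results for some physical lists of dimensions. Throughout this section we assume that the sectors behave as independent orthogonal ensembles.

### 5.1 Hilbert-Space Fragmentation

The pair-flip chain studied in [1] has sectors of dimensions $\binom Lk$, so $\rho_*=O(L^{-1/2})$. Stirling's formula gives $\sum_k\binom Lk^3\sim2\cdot8^L/(\sqrt3\,\pi L)$. Equations (12) and (14) become

$$D_s\sim(1+3e^{-4})\frac{2^L}{\sqrt{\pi L}},\qquad D_r\sim\frac{\pi}{3\sqrt3}\,\frac{2^L}{L}. \tag{22}$$

The two outputs differ by a factor growing as $\sqrt L$. A discrepancy between them was observed numerically in [1].

Under strong fragmentation the gain in precision is exponential. The open $t$–$J_z$ chain [17] has $d=3^L$, with $2^k$ sectors of dimension $\binom Lk$ for each particle number $k$. Up to powers of $L$,

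$$D\simeq\Big(\frac{3+2\sqrt2}{3}\Big)^L\approx1.94^L,\qquad d^{2/3}\approx2.08^L,\qquad\sqrt m\approx1.41^L .$$

The noise of a single decimation therefore outgrows its signal. The relative error in Result 3 instead decays as about $0.73^L$.

### 5.2 Many-Body Localization

In [1] the strongly disordered Heisenberg chain is interpreted as a mixture and described by the characteristic symmetry entropy $\Sigma=\log(d/d_{\rm out})/(L\log2)$. Our formulas relate its values for gaps and for ratios.

One always has $\mu_2^2\le\mu_3\le\mu_2^{3/2}$. If $D\ge2$, then $\sum_id_i^3\ge dD^2\ge4d$, and (12) shows that $D_r/d$ is of order $\mu_3$. For small $\rho_*$ it follows that

$$\tfrac32\Sigma_s-O(1/L)\le\Sigma_r\le2\Sigma_s+O(1/L). \tag{23}$$

A violation of (23) at large $L$ would rule out a description by independent orthogonal sectors.

Result 4 also limits what Poisson statistics can establish. One chaotic sector in a Poisson background is visible in a single spectrum when it holds a fraction $\gg d^{-1/3}$ of the levels. It is invisible to every test when the fraction is $\ll d^{-1/3}$.

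## 6 Conclusions

We have solved the ideal decimation of arbitrary mixtures of circular orthogonal and unitary sectors. With ratios it counts same-sector gaps exactly. With gaps it gives the size-biased dimension plus an explicit correction. A weighted pair count measures that dimension from one spectrum with a nearly optimal error, reaches the sharp threshold $d^{1/3}$, and recovers the size-biased distribution.

The proofs concern the model (2), whose sectors are independent and have constant densities. Unfolding errors, energy-dependent sector weights and finite-bin corrections are not treated. The lower bound is a worst-case statement. It remains open whether the logarithms in Result 3 are necessary, and what the optimal error is for each given pair $(d,m)$.

## Appendix A: Correlations of One Sector

Consider a sector with $n$ levels. Let $\chi=1$ for $\beta=1$ and $\chi=0$ for $\beta=2$. With $\alpha$ running over $\frac{n-1}2+\mathbb Z$, define

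$$S(x)=\sum_{|\alpha|<n/2}e^{2\pi\mathrm i\alpha x},\qquad I(x)=\sum_{|\alpha|>n/2}\frac{\sin2\pi\alpha x}{2\pi\alpha},\qquad K=\begin{pmatrix}S&\chi S'/(\pi n)\\-\chi\pi nI&S\end{pmatrix}.$$

Up to conjugation by a constant matrix, $K$ is Dyson's kernel. His theorem [18,5] gives the $k$-level correlation function as a sum over permutations:

$$R_k=\sum_\sigma\operatorname{sgn}\sigma\prod_{\text{cycles }(j_1\dots j_l)}\tfrac12\operatorname{tr}\big[K(x_{j_1}-x_{j_2})\cdots K(x_{j_l}-x_{j_1})\big]. \tag{24}$$

In particular, $R_2=n^2-Y$ with $Y=S^2+\chi S'I$.

By Parseval's identity and $\sum_{\alpha>n/2}\alpha^{-2}\le2/n$, each entry of $K$ has squared $L^2$ norm at most $n$. Writing $\|\cdot\|$ for the Hilbert–Schmidt norm, we get

$$\int_0^1\|K\|^2\le4n,\qquad\int_0^1|Y|\le2n . \tag{25}$$

On $(0,1)$ one has $I(x)=\frac12-\int_0^xS$. This is bounded uniformly in $n$, as are the partial Fourier sums of a square or sawtooth wave. Since $|S^{(k)}|\le n(\pi n)^k$, Leibniz's rule gives

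$$|Y^{(k)}(x)|\le Cn^2(2\pi n)^k\qquad(0<x<1,\ k\ge0). \tag{26}$$

Thus $0\le g\le R_2\le Cn^2\min\{1,nx\}$.

Using $S''(0)=-\pi^2n(n^2-1)/3$ and (26), we find $R_2(x)=a_\beta x^\beta(1+O(nx))$, where

$$a_1=\frac{\pi^2}{6}n(n^2-1),\qquad a_2=\frac{\pi^2}{3}n^2(n^2-1).$$

A pair of levels fails to be consecutive only if a third lies between them. Hence $0\le R_2(x)-g(x)\le\int_0^xR_3(0,x',x)\,\mathrm dx'$.

On $0<x'<x<1$, the derivatives of $R_3$ of order $k\le6$ are $O(n^{3+k})$, by (24). By (2), $R_3$ vanishes to order $3\beta$ at the origin. Taylor's theorem gives $R_3\le Cn^3(nx)^{3\beta}$, and so

$$g(x)=a_\beta x^\beta\big(1+O(nx)\big) \tag{27}$$

for $nx\le1$. For $nx>1$ the same estimate follows from $g\le Cn^2$. For $n=1$ both sides vanish.

## Appendix B: The Limit of Many Sectors

Here $s=\ell d$ and $\rho_*$ is small.

**Ratios.** We use (4) and the inequality $1-x\ge e^{-x}(1-x^2)$, valid on $[0,1]$. They give

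$$e^{-s}(1-\mu_2s^2)\le W_i\le e^{-(1-\rho_*)s}.$$

The lower bound is trivial if some $\rho_ks$ exceeds $1$. Since $\mu_2\le\rho_*$, it follows that $|W_i-e^{-s}|\le\rho_*(s+s^2)e^{-s/2}$. With (27),

$$\int_0^1g_iW_i\,\mathrm d\ell=\frac{a_{\beta_i}}{d^{1+\beta_i}}\Big(\int_0^ds^{\beta_i}e^{-s}\mathrm ds+O(\rho_*)\Big)=\frac{\beta_i!\,a_{\beta_i}}{d^{1+\beta_i}}\big(1+O(\rho_*)\big),$$

where the last step uses $\rho_*\ge1/d$. Summing over $i$ proves (12).

**Gaps.** Let $\mathcal E_i(s)=E_i(s/d)$. By Appendix A, $\mathcal E_i''=O(\rho_i^3s)$. Therefore $\mathcal E_i'=-\rho_i+O(\rho_i^3s^2)$ and $\mathcal E_i=1-\rho_is+O(\rho_i^3s^3)$.

Write $\mathcal E=\prod_i\mathcal E_i=e^{-\Phi}$. For $s\le s_0=\rho_*^{-1/2}$,

$$\Phi=s+\tfrac12\mu_2s^2+O(\mu_3s^3),\quad\Phi'=1+\mu_2s+O(\mu_3s^2),\quad\Phi''=\mu_2+O(\mu_3s).$$

Now $p=(\Phi'^2-\Phi'')e^{-\Phi}$ and $\mu_2^2\le\mu_3\le\rho_*\mu_2$. In this range we thus have

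$$p(s)-p(0)e^{-s}=\mu_2e^{-s}\Big[2s-\frac{s^2}2+O\big(\rho_*(1+s)^4\big)\Big].$$

By convexity and (4), the range $s>s_0$ contributes to $D_s/d$ at most

$$\int_{s_0}^\infty p=-\mathcal E'(s_0)\le\mathcal E(s_0-1)\le e^{1-s_0}.$$

This is $O(\rho_*\mu_2)$, because $\mu_2\ge\rho_*^2$. Finally, $2s-s^2/2$ is positive exactly on $(0,4)$, and

$$\int_0^4e^{-s}\Big(2s-\frac{s^2}2\Big)\mathrm ds=1+3e^{-4}.$$

This proves (14).

## Appendix C: Variance of the Pair Count

Split the pair sum in (15) as $\sum_iQ_i+2\sum_{i<k}Q_{ik}$. Here $Q_i$ contains the pairs within sector $i$, and $Q_{ik}$ those between sectors $i$ and $k$. By rotation invariance, averaging $Q_{ik}$ over either of its two sectors gives a constant. All these terms are therefore uncorrelated.

**Different sectors.** Let $Z_i(t)$ be the contribution of sector $i$ to $Z(t)$. Then $Q_{ik}=\sum_t\hat\phi(t)Z_i(t)\overline{Z_k(t)}$. Rotation invariance gives $\mathbb EZ_i(t)\overline{Z_i(t')}=0$ for $t\ne t'$. For $t\ne0$, Eq. (25) gives $\mathbb E|Z_i(t)|^2=d_i-\hat Y_i(t)\le3d_i$. Hence

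$$\operatorname{var}Q_{ik}\le9d_id_k\int\phi^2 .$$

**One sector.** For $\beta=2$ this variance was computed in [19]. To cover both classes we use convexity, a standard tool for log-gases [20]. The Brascamp–Lieb inequality [21] applies to a PDF $e^{-V}$ on a convex domain with positive definite Hessian $V''$. It states that

$$\operatorname{var}Q\le\mathbb E\,\sup_{\xi\ne0}\frac{(\xi\cdot\nabla Q)^2}{\xi\cdot V''\xi}.$$

Fix $x_1=0$ by a rotation, order the other levels, and set $\xi_1=0$. Then

$$\xi\cdot V''\xi=\beta\pi^2\sum_{j<l}\frac{(\xi_j-\xi_l)^2}{\sin^2\pi(x_j-x_l)},\qquad\xi\cdot\nabla Q_i=2\sum_{j<l}\phi'(x_j-x_l)(\xi_j-\xi_l).$$

The Cauchy–Schwarz inequality and $R_2\le Cd_i^2$ give

$$\operatorname{var}Q_i\le\frac4{\beta\pi^2}\,\mathbb E\sum_{j<l}\phi'(x_j-x_l)^2\sin^2\pi(x_j-x_l)\le Cd_i^2\int x^2\phi'^2 .$$

Adding all the variances and dividing by $d^2$ proves (17).

## Appendix D: Choice of the Window

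**Second part of Result 3.** We use Lepskii's method [22]. For $1\le k\le\lceil\log_2d\rceil$, let $\widehat D_k$ be the estimator of (19) with $\bar m=2^k$. Let $k_*$ be the first $k$ with $2^k\ge m$. There is an absolute constant $C_0$ such that $\mathbb E(\widehat D_k-D)^2\le C_0^2k^22^k$ for all $k\ge k_*$.

Let $\mathcal I_k$ be the closed interval centred at $\widehat D_k$ with half-width $zC_0k^22^{k/2}$. Find the smallest $k$ for which $\bigcap_{l\ge k}\mathcal I_l$ is non-empty, and return the midpoint of that intersection.

By Chebyshev's inequality, $D$ lies in every $\mathcal I_k$ with $k\ge k_*$, except with probability at most $\sum_k(zk)^{-2}\le2/z^2$. When it does, both $D$ and the returned value lie in $\mathcal I_{k_*}$. The length of that interval is at most $Cz\sqrt m\log^2(2m)$.

**Result 4(a).** For $J=1$ the kernel is non-negative, and $Y_i\le d_i^2$. The bias therefore has a definite sign. With (18) and $m\le\sqrt{dD}$,

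$$D\big(1-C\sqrt{dD}\,2^{-k}\big)\le\mathbb E\widehat D_{1,2^{-k}}\le D,\qquad\operatorname{var}\widehat D_{1,2^{-k}}\le C2^k .$$

Chebyshev's inequality gives

$$\mathbb P\big(\check D>(1+\varepsilon)D\big)\le\sum_{k\ge1}\frac{C2^k}{(\varepsilon D+2^kd^{-1/3})^2}\le\frac{C'}{\varepsilon\gamma},$$

where the sum is split at $2^k=\varepsilon Dd^{1/3}$.

For the lower tail, choose $k$ such that $2^k$ lies between $\varepsilon Dd^{1/3}/8$ and $\varepsilon Dd^{1/3}/4$. The term subtracted in (20) is at most $\varepsilon D/4$. The bias is at most $CD/(\varepsilon\sqrt\gamma)$, which is below $\varepsilon D/4$ by the assumption on $\gamma$. A further downward fluctuation of $\varepsilon D/2$ has probability at most $C2^k/(\varepsilon D)^2\le C/(\varepsilon\gamma)$. This proves (21).

## Appendix E: An Invisible Chaotic Sector

We prove Result 4(b) by a truncated second moment, a standard method in detection problems [23]. Put $\rho=m/d$ and $\eta=m^{3/2}/d\to0$.

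Let $\pi_k=R_k\,(m-k)!/m!$ be the PDF of $k$ of the $m$ levels of the sector, with $\pi_0=1$. List all $d$ levels in random order. Their PDF is $\Lambda(x)=\mathbb E_B\,\pi_m(x_B)$, where $B$ is a uniformly random set of $m$ indices. We must show that $\int|\Lambda-1|\to0$.

**Truncation.** For a configuration of the sector, define the symmetric matrix $\kappa_{jl}=\|K(x_j-x_l)\|/m$ for $j\ne l$, with zero diagonal. By (25) and $R_2\le Cm^2$, we have $\mathbb E\|\kappa\|^2\le Cm$. Since $\rho^2m=\eta^2$, the event

$$\mathcal G=\{\rho^2\|\kappa\|^2\le\eta\}$$

has probability at least $1-C\eta$.

Set $\tilde\Lambda=\mathbb E_B[\pi_m(x_B)\mathbf 1_{\mathcal G}(x_B)]$. Then $0\le\tilde\Lambda\le\Lambda$ and $\int\tilde\Lambda\to1$. Let $B'$ be an independent copy of $B$, and $T=B\cap B'$. Integrating out the levels outside $B$ gives

$$\int\tilde\Lambda^2\le\int\tilde\Lambda\Lambda=\mathbb E_{x\sim\pi_m}\big[\mathbf 1_{\mathcal G}(x)\;\mathbb E_T\,\pi_{|T|}(x_T)\big]. \tag{28}$$

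**Expansion in permutations.** In (24) each fixed point contributes $m$. Each longer cycle is bounded by the product of the norms of its factors. Moreover,

$$\log\frac{m^k(m-k)!}{m!}\le-m\int_0^{k/m}\log(1-x)\,\mathrm dx\le\frac{k^2}m .$$

Let $A_\sigma$ be the set of points moved by a permutation $\sigma$ of $B$. We obtain

$$\mathbb E_T\,\pi_{|T|}(x_T)\le\sum_\sigma\mathbb E_T\big[e^{|T|^2/m}\mathbf 1_{A_\sigma\subset T}\big]\prod_{j\in A_\sigma}\kappa_{j\sigma(j)} . \tag{29}$$

**The overlap.** Fix $A\subset B$ with $|A|=a$. The probability that $A\subset T$ is at most $\rho^a$. Condition on this event and write $|T|=a+X$. Since $a+X\le m$, we have $|T|^2/m\le2a+X^2/m$.

Any $j$ further indices of $B$ lie in $T$ with conditional probability at most $\rho^j$. Hence $\mathbb E\binom Xj\le(m\rho)^j/j!$, and

$$\mathbb Ee^{2X}\le e^{(e^2-1)m\rho}\le e^{7\eta\sqrt m}.$$

Split the expectation at $X_0=\sqrt{\eta m}+m^{1/4}$, and use $X^2/m\le X$ above that value. This gives

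$$\mathbb Ee^{X^2/m}\le e^{X_0^2/m}+e^{-X_0+7\eta\sqrt m}=1+o(1),$$

uniformly in $A$. The expectation in (29) is thus at most $(1+o(1))(e^2\rho)^{|A_\sigma|}$.

**Summation over cycles.** A permutation is a set of disjoint cycles. All weights are non-negative, so dropping the disjointness can only increase the sum. The cycles of length $l$ have total weight at most $\operatorname{tr}(e^2\rho\kappa)^l/l$. Therefore

$$\mathbb E_T\,\pi_{|T|}(x_T)\le(1+o(1))\exp\sum_{l\ge2}\frac{\operatorname{tr}(e^2\rho\kappa)^l}{l}.$$

For $l\ge2$ one has $\operatorname{tr}\kappa^l\le\|\kappa\|^l$, so on $\mathcal G$ the exponent is $O(\eta)$. Equation (28) gives $\int\tilde\Lambda^2\le1+o(1)$, and hence $\int(\tilde\Lambda-1)^2\to0$. Since also $\int(\Lambda-\tilde\Lambda)\to0$, we conclude that $\int|\Lambda-1|\to0$.

## Appendix F: Reconstruction of the Distribution

Let $\zeta(x)=\sin(\pi x)/(\pi x)$ and

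$$y_\beta(x)=\zeta(x)^2+\chi\,\zeta'(x)\Big(\frac12-\int_0^x\zeta\Big).$$

Take $\bar m\ge4$. Since $S(x)=n\zeta(nx)/\zeta(x)$, we have $Y(x)=n^2[y_\beta(nx)+O(1/\bar m)]$ for $n\le\bar m$ and $0\le x\le2/\bar m$.

For $\tau\in[1,2]$, define

$$\widehat F(\tau)=\frac{\widehat D_{1,\tau/\bar m}}{\bar m},\qquad F_\nu(\tau)=\int\nu(\mathrm da)\;a\int_0^12(1-u)\,y_\beta(a\tau u)\,\mathrm du .$$

Equations (16) and (18) give $\mathbb E\|\widehat F-F_\nu\|_2^2\le C/\bar m$, in the norm of $L^2[1,2]$.

The probability measures on $[0,1]$ form a compact set in the Wasserstein distance, and $\nu\mapsto F_\nu$ is continuous. We may therefore choose $\hat\nu$ to minimize $\|\widehat F-F_{\hat\nu}\|_2$. Then $\|F_{\hat\nu}-F_\nu\|_2\le2\|\widehat F-F_\nu\|_2$.

It remains to show that $\nu\mapsto F_\nu$ is injective. The function $F_\nu$ is entire. Its $k$-th Taylor coefficient is a positive multiple of that of $y_\beta$, times $\int a^{k+1}\nu(\mathrm da)$.

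For $\beta=2$, all even coefficients of $y_2=\zeta^2$ are non-zero, so $F_\nu$ determines all odd moments of $\nu$. For $\beta=1$, the odd part of $y_1$ is $\zeta'/2$, whose odd coefficients are all non-zero, so $F_\nu$ determines all even moments. Polynomials in $a^2$ are dense in $C[0,1]$. Either family of moments, together with the total mass, therefore determines $\nu$.

A continuous injection of a compact metric space has a uniformly continuous inverse on its image. This proves Result 5.
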